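\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Mat}{\mathrm{M}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{convention}[thm]{Convention}

\title{Proof of the Byott--Jasko Socle Conjecture for Cyclic Groups}
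\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dietzel proved Rump's conjecture that every finite quasilinear cycle set with more than one element has a nonzero socle. Byott and Jasko have proposed a stronger conjecture, in which the permutation defining the cycle set is replaced by two compatible permutations. We prove their conjecture for all finite cyclic groups. More generally, we show that the conclusion of Dietzel's theorem, in its two-permutation form, survives arbitrary extensions with cyclic kernel. The proof uses the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{set-theoretic solution} to the Yang--Baxter equation is a set $X$ with a bijection $r\colon X^2\to X^2$ such that
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
Rump \cite{Rump05} showed that the finite nondegenerate involutive solutions correspond to finite \emph{cycle sets}. These are sets with an operation $\ast$ whose left multiplications are bijective and which satisfies
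\[
(x\ast y)\ast(x\ast z)=(y\ast x)\ast(y\ast z).
\]
A cycle set is \emph{retractable} if two distinct elements have the same left multiplication. Deciding which cycle sets have this property is known as the retraction problem.

\begin{convention}
All groups in this article are finite. For an abelian group $A$, we write $\Sym_0(A)$ for the group of permutations of $A$ that fix $0$.
\end{convention}

In his work on the retraction problem, Rump \cite{Rump16} attached to each $\tau\in\Sym_0(A)$ an operation and a subgroup, the \emph{socle}:
\[
a\ast_\tau b=\tau(b-a)-\tau(-a),\qquad
\Soc(\tau)=\{b\in A: \tau(a+b)=\tau(a)+\tau(b)\text{ for all }a\in A\}.
\]
The magma $(A,\ast_\tau)$ is a cycle set if and only if $\tau$ is one of its automorphisms, and it is then called a \emph{quasilinear cycle set}. Rump conjectured that these are retractable when $A\neq0$. This has been confirmed by Dietzel.

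\begin{thm}[{\cite[Theorem 6.2]{Dietzel}}]\label{thm:dietzel}
If $(A,\ast_\tau)$ is a cycle set and $A\neq0$, then $\Soc(\tau)\neq0$.
\end{thm}

Byott and Jasko \cite{BJ} suggested that this is a special case of a fact about arbitrary automorphisms of the magmas $(A,\ast_\tau)$. We call $\tau,\pi\in\Sym_0(A)$ \emph{compatible} if $\pi$ is an automorphism of $(A,\ast_\tau)$, that is, if
\begin{equation}\label{eq:comp}
\pi\bigl(\tau(z-a)-\tau(-a)\bigr)=\tau\bigl(\pi(z)-\pi(a)\bigr)-\tau\bigl(-\pi(a)\bigr)\qquad(a,z\in A).
\end{equation}

\begin{conjecture}[{\cite[Conjecture 1.2]{BJ}}]\label{conj:BJ}
If $\tau,\pi\in\Sym_0(A)$ are compatible and $A\neq0$, then $\Soc(\tau)\neq0$ or $\Soc(\pi)\neq0$.
\end{conjecture}

The case $\pi=\tau$ is Theorem~\ref{thm:dietzel}. Byott and Jasko verified their conjecture by computer for $|A|\leq14$ and for $|A|\in\{17,19\}$. They also proved it for special permutations, such as transpositions of a group of prime order. They left it open even for groups of prime order in general.

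The goal of this article is to prove Conjecture~\ref{conj:BJ} for all cyclic groups, as part of a theorem that extends Theorem~\ref{thm:dietzel}.

\begin{defn}
Let $\tau,\pi\in\Sym_0(A)$ be compatible. A subgroup $W\leq A$ is a \emph{$\tau$-ideal} if $\tau(a+W)=\tau(a)+W$ for all $a\in A$. It is an \emph{ideal} if it is both a $\tau$-ideal and a $\pi$-ideal; then $\tau,\pi$ induce compatible pairs on $W$ and on $A/W$. A \emph{socle series} is a chain of ideals
\[
0=A_0\leq A_1\leq\dots\leq A_k=A
\]
such that each $A_{i+1}/A_i$ lies in the socle of at least one of the two permutations induced on $A/A_i$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\tau,\pi\in\Sym_0(A)$ be compatible, and let $C$ be an ideal that is cyclic as a group. Suppose that $A/C$ has a socle series, which is the case whenever $\tau$ induces a cycle set on $A/C$. Then $A$ has a socle series, and every minimal ideal of $A$ is contained in $\Soc(\tau)$ or in $\Soc(\pi)$.
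\end{thm}

For $C=0$ and $\pi=\tau$, this is Theorem~\ref{thm:dietzel}. We use that theorem only to justify the clause about cycle sets. For $C=A$, we obtain the following.

\begin{cor}\label{cor:cyclic}
Conjecture~\ref{conj:BJ} holds for every finite cyclic group.
\end{cor}

Dietzel's proof rests on the brace of a cycle set, which makes his \emph{extended permutation group}, generated by $\tau$ and the translations, solvable. For a compatible pair this group need not be solvable, since every $\tau$ is compatible with the identity. We replace the brace by two commuting groups of operators. The extended permutation group acts on each of them by permuting its generators, as in Dietzel's $\tilde\lambda$-action.

The article is organized as follows. Section~\ref{sec:prelim} collects the group theory that we need. In Section~\ref{sec:operators}, we introduce the commuting operators and use them to factorize the normal closure of an ideal. Section~\ref{sec:affine} treats cyclic minimal ideals on whose cosets $\tau$ and $\pi$ are affine, by solving a pair of functional equations. The remaining cyclic minimal ideals are treated in Section~\ref{sec:nonaffine}, which depends on the classification of finite simple groups. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

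We do not settle Conjecture~\ref{conj:BJ} for arbitrary abelian groups. The case that remains is described at the end of the article.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $a\in A$, let $\gamma_a$ be the translation $x\mapsto x+a$, and put $\Gamma_W=\{\gamma_w:w\in W\}$ for $W\leq A$. For a permutation $f$ of $A$ and $x\in A$, define $f_x\in\Sym_0(A)$ by
\[
f_x(y)=f(x+y)-f(x).
\]
If $G$ is a permutation group, $G^W$ denotes the group induced on a subset $W$ by its setwise stabilizer. We also write $\Gamma_W$ for $(\Gamma_W)^W$. The $\ell$-adic valuation is denoted by $v_\ell$.

\subsection{Primitive groups with a regular cyclic subgroup}

\begin{thm}[Feit, Jones; see \cite{Jones}]\label{thm:list}
Let $G$ be a primitive group of degree $n$ with a regular cyclic subgroup $\Gamma$. If $\Gamma$ is normal, then $n$ is prime. Otherwise $n\geq4$, the group $G$ is $2$-transitive, and one of the following holds.
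\begin{enumerate}
\item $G=\Sym_n$ or $G=\Alt_n$.
\item $\PGL_d(q)\leq G\leq\PGaL_d(q)$ and $n=(q^d-1)/(q-1)$. Here $\Gamma$ is a Singer subgroup of $\PGL_d(q)$, except possibly when $G=\PGaL_2(8)$.
\item $G$ is $\PSL_2(11)$, $\Mat_{11}$ or $\Mat_{23}$, with $n=11$, $11$ or $23$.
\end{enumerate}
\end{thm}

In (1)--(3), the point stabilizers have trivial centre. Indeed, they are $\Sym_{n-1}$ with $n\geq4$, or $\Alt_{n-1}$ with $n\geq5$, or groups between $\mathrm{AGL}_{d-1}(q)$ and $\mathrm{A}\Gamma\mathrm{L}_{d-1}(q)$ with $q^{d-1}\geq3$, or one of $\Alt_5$, $\Mat_{10}$, $\Mat_{22}$.

\begin{thm}[Kantor \cite{Kantor}]\label{thm:kantor}
A subgroup of $\GL_d(q)$ that contains a Singer cycle has a naturally embedded $\GL_{d/s}(q^s)$ as a normal subgroup, for some $s\mid d$.
\end{thm}

For $s>1$, the centre of $\GL_{d/s}(q^s)$ is cyclic and not scalar. So a proper subgroup of $\PGL_d(q)$ containing a Singer subgroup has a normal subgroup of prime order.

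For a nonabelian simple group $S$, let $e_\ell(S)$ be the least degree of a nontrivial irreducible linear representation of $S$ over $\overline{\F}_\ell$. By \cite[Proposition 5.3.7]{KL},
\begin{equation}\label{eq:alt}
e_\ell(\Alt_n)\geq n-2\qquad(n\geq9).
\end{equation}

\begin{lem}\label{lem:numerics}
In Theorem~\ref{thm:list}, suppose that $\Gamma$ is not normal and that $n\geq5$. Let $S$ be the simple socle of $G$, and put $H=S\Gamma$ and $c=|H:S|$.
\begin{enumerate}
\item $H$ is the normal closure of $\Gamma$ in $G$. The number $c$ divides $|S|$ and is a proper divisor of $n$.
\item $H/S$ is central in $G/S$, or some prime divides $n$ but not $c$.
\item Unless $S=\Alt_n$ with $n\geq9$, there is a prime $p$ such that $e_\ell(S)>v_\ell(|H|)$ for all primes $\ell\neq p$. For $H=\Sym_8$, one can take $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Either $c\leq2$, or $H=G=\PGaL_2(8)$ and $c=3$, or $H=\PGL_d(q)$ and $c=\gcd(d,q-1)\geq3$. This gives (1). In the first two cases $H/S$ is central. In the last case $d\geq3$ and $q\geq4$, so by Zsigmondy's theorem some prime divides $q^d-1$ but not $q-1$. This gives (2).

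For odd $\ell$ we have $e_\ell(S)\geq3$, because $\mathrm{SL}_2(\overline{\F}_\ell)$ has only one involution. So $p=2$ works in (3) whenever $|H|$ is not divisible by the cube of an odd prime. This covers the alternating and symmetric groups with $n\leq8$, the groups in Theorem~\ref{thm:list}(3), the groups $\PGL_2(q)$ with $q\leq9$, and $\PGL_3(2)$ and $\PGL_4(2)$.

In the other cases $S=\PSL_d(q)$, and we let $p$ be the prime dividing $q$. Let $\ell\neq p$, and restrict a faithful representation to the group of elations with a given centre, which is elementary abelian of order $q^{d-1}$. Its normalizer permutes its nontrivial characters transitively if $d\geq3$, and in orbits of length $(q-1)/\gcd(2,q-1)$ if $d=2$. These orbit lengths are lower bounds for $e_\ell(S)$. For $H=\PGaL_2(8)$, we get $e_\ell(S)\geq7>v_\ell(|H|)$. For $d=2$ and $q\geq11$, the $\ell$-part of $|H|$ is at most $2(q+1)<2^{(q-1)/2}$. For $d\geq3$ and $(d,q)\neq(3,2),(4,2)$, it is at most
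\[
\prod_{i=2}^d(q^i-1)<q^{d(d+1)/2-1}\leq2^{\,q^{d-1}-1}.\qedhere
\]
\end{proof}

\subsection{Further facts on finite groups}

We use the following standard results. A subdirect product of copies of a nonabelian simple group is a direct product of full diagonal subgroups whose supports partition the set of coordinates (Scott's lemma \cite{Scott}). A product of two nilpotent subgroups is solvable (the Kegel--Wielandt theorem \cite{Kegel}). A primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $\Alt_n$ (Jordan's theorem \cite[Theorem 13.9]{Wielandt}). A nonabelian simple group has order divisible by $4$ and a solvable outer automorphism group.

\begin{lem}\label{lem:stability}
Let $Q$ act by automorphisms on a group $L$, let $N\leq Q$ be perfect, and let $p$ be a prime. Consider the chief factors of $L\rtimes Q$ that lie inside $L$. If $N$ centralizes all of them, then it centralizes $L$. If $N$ centralizes those that are not $p$-groups, then it centralizes $L/O_p(L)$.
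\end{lem}

\begin{proof}
A group of automorphisms that centralizes all factors of a normal series is nilpotent. This gives the first claim. For the second, we may assume that $O_p(L)=1$. No chief factor inside the generalized Fitting subgroup $F$ of $L$ is then a $p$-group, so $N$ centralizes $F$. Hence $[L,N]\leq C_L(F)\leq F$, and $N$ centralizes both factors of $1\leq F\leq L$.
\end{proof}

\section{The commuting operators of a compatible pair}\label{sec:operators}

For $\tau,\pi\in\Sym_0(A)$, put
\[
E_\tau=\langle\Gamma_A,\tau\rangle,\qquad E_\pi=\langle\Gamma_A,\pi\rangle,\qquad E=\langle\Gamma_A,\tau,\pi\rangle.
\]
For a quasilinear cycle set, $E_\tau$ is the extended permutation group of \cite{Dietzel}. The blocks of $E_\tau$, $E_\pi$ and $E$ that contain $0$ are the $\tau$-ideals, the $\pi$-ideals and the ideals, respectively.

Let $Y=\Gamma_A\backslash E$. Its elements $[f]=\Gamma_Af$ are functions taken up to an additive constant. The group $E$ acts on the right by $[f]g=[fg]$, and we put $o=[\id]$. For $a\in A$, define
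\[
k_a[f]=[\tau\circ(f-f(a))],\qquad l_a[f]=[\pi\circ(f-f(a))].
\]
These are permutations of $Y$, whose inverses are given by the same formulas with $\tau^{-1}$ and $\pi^{-1}$. Let $K_\tau=\langle k_a:a\in A\rangle$ and $K_\pi=\langle l_a:a\in A\rangle$. For $y\in Y$ and $g\in E$, we have
\begin{equation}\label{eq:equiv}
k_a(yg)=(k_{g(a)}y)g,\qquad l_a(yg)=(l_{g(a)}y)g.
\end{equation}
Thus $E$ normalizes $K_\tau$ and $K_\pi$, and every relation among the $l_a$ remains true when an element of $E$ is applied to the indices. Since $k_a[f]=[\tau\gamma_{-f(a)}f]$ and $f(a)$ runs through $A$, we also have
\[
K_\tau o=oE_\tau,\qquad K_\pi o=oE_\pi,\qquad\langle K_\tau,K_\pi\rangle o=Y.
\]

\begin{pro}\label{pro:commute}
The permutations $\tau,\pi$ are compatible if and only if $K_\tau$ and $K_\pi$ commute elementwise.
\end{pro}

\begin{proof}
Represent a point of $Y$ by a function $f$ with $f(b)=0$. Then
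\[
l_bk_a[f]=\bigl[\pi\circ\bigl(\tau\circ(f-f(a))-\tau(-f(a))\bigr)\bigr],\qquad
k_al_b[f]=\bigl[\tau\circ\bigl(\pi\circ f-\pi(f(a))\bigr)\bigr].
\]
If \eqref{eq:comp} holds, the two functions differ by a constant. Conversely, take $f=\id$ and $b=0$. Evaluation at $0$ determines the constant and yields \eqref{eq:comp}.
\end{proof}

In particular, compatibility is symmetric, as was shown in \cite[Proposition 2.7]{BJ}.

\begin{convention}
From now on, $\tau$ and $\pi$ are compatible. Every statement will also be used with their roles interchanged.
\end{convention}

As $Y=K_\tau(oE_\pi)$, two elements of $K_\pi$ are equal as soon as they agree on $oE_\pi$.

\begin{lem}\label{lem:core}
There is an ideal $I_\pi\subseteq\Soc(\pi)$ such that $l_a=l_b$ if and only if $a-b\in I_\pi$. It contains every $\pi$-ideal that lies in $\Soc(\pi)$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv}, the relation $l_a=l_b$ is $E$-invariant, so its classes are the cosets of an ideal $I_\pi$. For $b\in I_\pi$, the equation $l_{-b}o=l_0o$ says that $\pi(x+b)-\pi(x)$ is constant, so $b\in\Soc(\pi)$. Now let $U\subseteq\Soc(\pi)$ be a $\pi$-ideal and let $u\in U$. For $f\in E_\pi$, we have $f(u)-f(0)\in U$, hence $l_u[f]=l_0[f]$. So $l_u=l_0$.
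\end{proof}

For the rest of this section, fix an ideal $W$. Let $M_\tau$, $M_\pi$ and $M$ be the normal closures of $\Gamma_W$ in $E_\tau$, $E_\pi$ and $E$. They fix every coset of $W$ setwise, so each of them meets $\Gamma_A$ in $\Gamma_W$. Let $J_\tau$ be the normal closure in $K_\tau$ of the elements $k_a^{-1}k_{a+w}$ with $a\in A$ and $w\in W$. Define $J_\pi\leq K_\pi$ likewise. Both groups are normalized by $E$.

\begin{thm}\label{thm:factor}
We have $J_\tau o=oM_\tau$, $J_\pi o=oM_\pi$ and $M=M_\tau M_\pi$.
\end{thm}

\begin{proof}
For $f\in E_\tau$, the class of $\tau\gamma_{-f(a)}f$ modulo $M_\tau$ depends only on $fM_\tau$ and $a+W$. So $K_\tau$ permutes the $M_\tau$-orbits on $oE_\tau$, and $J_\tau$ fixes each of them. This gives $J_\tau o\subseteq oM_\tau$.

Conversely, consider the set of $J_\tau$-orbits on $oE_\tau$. By \eqref{eq:equiv}, the action of $\Gamma_W$ on this set commutes with the transitive action of $K_\tau$. As $\Gamma_W$ fixes $J_\tau o$, it acts trivially, and so does its normal closure $M_\tau$. Hence $J_\tau o=oM_\tau$.

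The same argument gives $J_\pi o=oM_\pi$. Applied to $J_\tau J_\pi\leq K_\tau K_\pi$ and $E$, it gives $J_\tau J_\pi o=oM$. Therefore
\[
oM=J_\tau(oM_\pi)=(J_\tau o)M_\pi=oM_\tau M_\pi.
\]
Since $M\cap\Gamma_A=\Gamma_W\leq M_\tau$, we obtain $M=M_\tau M_\pi$.
\end{proof}

The group $L$ in the next result is our substitute for the additive group of a brace.

\begin{pro}\label{pro:L}
Let $B=M_\tau\cap M_\pi$. There is a group $L$ of order $|B:\Gamma_W|$, on which $M_\tau\Gamma_A$ acts by automorphisms, with the following property. Let $L_0$ be an invariant normal subgroup of $L$, let $\Gamma_0\leq\Gamma_W$ centralize $L/L_0$, and let $R$ be the normal closure of $\Gamma_0$ in $B$. Then $|R:R\cap\Gamma_W|$ divides $|L_0|$.
\end{pro}

\begin{proof}
Put $\Omega=J_\tau o=oM_\tau$ and $L=(J_\pi)^\Omega$. As $L$ commutes with the transitive group $(J_\tau)^\Omega$, it is semiregular. Since $J_\pi$ permutes the $J_\tau$-orbits, we have
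\[
Lo=\Omega\cap J_\pi o=oM_\tau\cap oM_\pi=oB.
\]
So $|L|=|B:\Gamma_W|$. The group $M_\tau\Gamma_A$ preserves $\Omega$ and normalizes $J_\pi$, so it acts on $L$ by conjugation.

The group $B$ permutes the $L_0$-orbits on $oB$. As $\Gamma_0$ fixes $o$ and centralizes $L/L_0$, it fixes each of these orbits, and hence so does $R$. Thus $L_0o$ is a union of $R$-orbits. All of them have length $|R:R\cap\Gamma_W|$, because $R$ is normal in $B$.
\end{proof}

\section{Affine minimal ideals}\label{sec:affine}

If $W$ is a minimal ideal, then $E^W$ is primitive and contains $\Gamma_W$. This section deals with the case where $W$ is cyclic and $\Gamma_W$ is normal in $E^W$. We begin with the functional equations that will arise. Note that socle series pass to ideals and to quotients, by taking intersections and images.

\begin{thm}\label{thm:functional}
Let $\tau,\pi$ be a compatible pair on an abelian group $V$ that has a socle series, and let $F$ be a field. Suppose that $\alpha,\beta\colon V\to F^\times$ satisfy, for all $a,z\in V$,
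\begin{align}
\beta(z)\bigl(\alpha(\pi(z)-\pi(a))-\alpha(-a)\bigr)&=\beta(a)\bigl(\alpha(z-a)-\alpha(-a)\bigr),\label{eq:F1}\\
\alpha(z)\bigl(\beta(\tau(z)-\tau(a))-\beta(-a)\bigr)&=\alpha(a)\bigl(\beta(z-a)-\beta(-a)\bigr).\label{eq:F2}
\end{align}
Then $\alpha$ or $\beta$ is constant.
\end{thm}

\begin{proof}
Take a counterexample with $|V|$ minimal. By symmetry, we may assume that there is an ideal $C$ with $0\neq C\subseteq\Soc(\pi)$. Put
\[
\Delta=\{a\in V:\beta\text{ is not constant on }a+C\}.
\]

\emph{Step 1: $\Delta$ is not empty.} Suppose that it is. Given $a$, choose $z$ with $\beta(z-a)\neq\beta(-a)$. Replacing $a$ by $a+c$ with $c\in C$ changes neither of the differences in \eqref{eq:F2}, so $\alpha(a+c)=\alpha(a)$. Both functions then descend to $V/C$, contrary to minimality.

\emph{Step 2: there is $\mu\in F$ with $\alpha(-a)=\mu$ for all $a\in\Delta$.} Putting $z=0$ in \eqref{eq:F1} gives $\alpha(-\pi(a))=\alpha(-a)$. As $\pi$ is additive on $C$, it follows that $\alpha(\pi(c))=\alpha(c)$ for $c\in C$. Putting $z=a+c$ in \eqref{eq:F1} now gives
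\[
\bigl(\beta(a+c)-\beta(a)\bigr)\bigl(\alpha(c)-\alpha(-a)\bigr)=0.
\]
So $\alpha$ has the constant value $\alpha(-a)$ on the set
\[
D(a)=\{c\in C:\beta(a+c)\neq\beta(a)\}\subseteq C\setminus\{0\}.
\]
Call $a$ \emph{light} if $|D(a)|\geq|C|/2$. Light elements exist by Step 1. If $a,a'$ are light, then $D(a)$ and $D(a')$ intersect. Hence $\alpha(-a)$ has the same value $\mu$ for all light $a$.

Let $a\in\Delta$ not be light, and let $\Lambda=\{x\in a+C:\beta(x)=\beta(a)\}$. Then $|\Lambda|>|C|/2$, so every element of $(a+C)\setminus\Lambda$ is light. Choose $c\in D(a)$. The sequence $a+c,a+2c,\dots$ starts outside $\Lambda$ and eventually reaches $a$. So it has a term $b\notin\Lambda$ with $b+c\in\Lambda$. Then $c\in D(a)\cap D(b)$, and $\alpha(-a)=\alpha(c)=\alpha(-b)=\mu$.

\emph{Step 3: the nonempty set $\Sigma=\{y\in V:\alpha(y)\neq\mu\}$ generates a proper subgroup $Z$ of $V$.} Let $a\in\Delta$, $y\in\Sigma$ and $c\in C$. We apply \eqref{eq:F1} to $a+c$ and $z=a+c+y$. By Step 2 and $c\in\Soc(\pi)$, this gives
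\[
\beta(a+y+c)\bigl(\alpha(\pi_a(y))-\mu\bigr)=\beta(a+c)\bigl(\alpha(y)-\mu\bigr).
\]
The right-hand side is a nonconstant function of $c$, so $a+y\in\Delta$. Thus $\Delta+\Sigma\subseteq\Delta$, and finiteness gives $\Delta+Z=\Delta$. As $\Delta$ is nonempty and disjoint from $-\Sigma$, we have $Z\neq V$.

\emph{Step 4: $Z$ is a $\pi$-ideal, and $\beta$ is constant on $(V\setminus Z)\cup(-\Sigma)$.} For $a\notin Z$ we have $\alpha(-a)=\mu$, so by \eqref{eq:F1}, $z-a\in\Sigma$ implies $\pi(z)-\pi(a)\in\Sigma$. Therefore $\pi$ maps each coset of $Z$ other than $Z$ onto a coset. It must then map $Z$ onto the remaining coset, which is $Z$ since $\pi(0)=0$. Now let $a\in-\Sigma$ and $z\notin Z$. Both differences in \eqref{eq:F1} are equal to $\mu-\alpha(-a)\neq0$, so $\beta(z)=\beta(a)$.

\emph{Step 5: conclusion.} Let $\nu$ be the constant from Step 4. The set $\Sigma'=\{y:\beta(y)\neq\nu\}$ is nonempty and generates a subgroup $Z'\leq Z$. Step 4 used only \eqref{eq:F1} and the fact that $\Sigma$ generates a proper subgroup, so it can be repeated with \eqref{eq:F2} and $\Sigma'$. Thus $Z'$ is a $\tau$-ideal, and $\alpha$ is constant on $(V\setminus Z')\cup(-\Sigma')$. This set contains $V\setminus Z$, so the constant is $\mu$. Hence $\Sigma\subseteq Z'$, and $Z=Z'$ is an ideal.

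On $Z$, the function $\alpha$ is not constant, since it equals $\mu$ on $-\Sigma'$ but not on $\Sigma$. Likewise, $\beta$ equals $\nu$ on $-\Sigma$ but not on $\Sigma'$. So $Z$ carries a smaller counterexample, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:affine}
Let $W$ be a cyclic minimal ideal such that $\Gamma_W$ is normal in $E^W$. If $A/W$ has a socle series, then $W\subseteq\Soc(\tau)$ or $W\subseteq\Soc(\pi)$.
\end{cor}

\begin{proof}
The group $W$ has prime order $p$. The restrictions of $\tau_x$ and $\pi_x$ to $W$ fix $0$ and normalize $\Gamma_W$, so they are additive. Hence there are functions $t,s\colon A/W\to\F_p^\times$ with
\[
\tau(x+w)=\tau(x)+t(x)w,\qquad\pi(x+w)=\pi(x)+s(x)w\qquad(x\in A,\ w\in W).
\]
Write $y=\tau(z-a)-\tau(-a)$ and $y'=\pi(z)-\pi(a)$. Replacing $z$ by $z+w$, and separately $a$ by $a-w$, in \eqref{eq:comp} gives
\[
s(y)t(z-a)=t(y')s(z),\qquad s(y)\bigl(t(z-a)-t(-a)\bigr)=\bigl(t(y')-t(-\pi(a))\bigr)s(a).
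\]
For $z=0$, the first equation says that $t(-\pi(a))=t(-a)$. Eliminating $s(y)$ and dividing by $t(y')t(-a)s(z)s(a)$, we obtain \eqref{eq:F1} for $\alpha=1/t$ and $\beta=1/s$. Equation \eqref{eq:F2} follows by symmetry. By Theorem~\ref{thm:functional}, $t$ or $s$ is constant, which is the assertion.
\end{proof}

\section{Non-affine minimal ideals}\label{sec:nonaffine}

The goal of this section is the following theorem, which needs no hypothesis on $A/W$.

\begin{thm}\label{thm:nonaffine}
Let $W$ be a cyclic minimal ideal such that $\Gamma_W$ is not normal in $E^W$. Then $W\subseteq\Soc(\tau)$ or $W\subseteq\Soc(\pi)$.
\end{thm}

Throughout the section, we assume that $W$ is a counterexample, and we put $n=|W|$. By Lemma~\ref{lem:core} and minimality,
\begin{equation}\label{eq:faithful}
W\cap I_\tau=W\cap I_\pi=0.
\end{equation}
The group $E^W$ is one of the $2$-transitive groups of Theorem~\ref{thm:list}. We keep the notation $M_\tau,M_\pi,M$. Every element of $E$ has the form $h\gamma_a$ with $h(0)=0$, and $\Gamma_A$ centralizes $\Gamma_W$. So $M^W$ is the normal closure of $\Gamma_W$ in $E^W$. The same remark applies to $E_\pi$ and any $\pi$-ideal.

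\begin{lem}\label{lem:noaffine}
If $U\leq W$ is a minimal $\pi$-ideal, then $\Gamma_U$ is not normal in $E_\pi^U$. Consequently, the normal closure $M_U\leq M_\pi$ of $\Gamma_U$ in $E_\pi$ induces on $U$ an almost simple group, or $|U|=4$ and it induces $\Sym_4$.
\end{lem}

\begin{proof}
Suppose that $\Gamma_U$ is normal. Then $U$ has prime order $p$, and $\pi(x+u)=\pi(x)+s(x)u$ for a function $s\colon A/U\to\F_p^\times$. If $p=2$, then $U\subseteq\Soc(\pi)$, so $U\subseteq I_\pi$, contrary to \eqref{eq:faithful}. So $p$ is odd.

Let $0\neq u\in U$, and let $f\in E_\pi$ with $f(0)=0$. Put $w=f(u)$, so that $f(2u)=2w$. Both $l_0^{-1}l_u[f]$ and $l_u^{-1}l_{2u}[f]$ are represented by
\[
x\mapsto f(x)+s(f(x))^{-1}s(0)w.
\]
Hence $l_{2u}=l_ul_0^{-1}l_u$. By \eqref{eq:equiv} and $2$-transitivity, for all $a,b\in W$ there is an element $\rho_b(a)\in W$ with
\[
l_{\rho_b(a)}=l_bl_a^{-1}l_b.
\]
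It is unique by \eqref{eq:faithful}. The maps $\rho_b$ are conjugate under $E^W$ and satisfy $\rho_b^2=\id$. They are nontrivial since $\rho_u(0)=2u$.

In any group, the maps $x\mapsto tx^{-1}t$ preserve the operation $(x,y)\mapsto yx^{-1}y$. So the group
\[
G=\{g\in\Sym_W:g\rho_bg^{-1}=\rho_{g(b)}\text{ for all }b\in W\}
\]
contains $\rho_0$ as well as $E^W$. It is therefore one of the groups (1)--(3) of Theorem~\ref{thm:list}, and $\rho_0$ is a nontrivial central element of a point stabilizer. This is impossible.

The last assertion follows by applying Theorem~\ref{thm:list} to the primitive group $E_\pi^U$.
\end{proof}

\begin{lem}\label{lem:four}
We have $n\neq4$.
\end{lem}

\begin{proof}
Suppose that $W\cong\Z_4$, and let $e\in W$ have order $2$. For $x\in A$, put $\theta=\tau_x|_W$, so that $\tau_{x+w}|_W=\theta_w$ for $w\in W$. If $\theta=\pm\id$, then all $\theta_w$ are equal to $\theta$. Otherwise $\Gamma_W\cap\theta^{-1}\Gamma_W\theta=1$, and the $\theta_w$ are the four distinct elements of $\Sym_0(W)\setminus\{\pm\id\}$. In the latter case, we call the coset $x+W$ \emph{$\tau$-singular}. There are $\tau$-singular and $\pi$-singular cosets, as otherwise $\{0,e\}$ would contradict Lemma~\ref{lem:noaffine}.

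Let $x+W$ be $\tau$-singular, and write $\tilde\pi(y)=-\pi(-y)$ and $\varepsilon=\pi|_W$. By \eqref{eq:comp}, we have $\pi\tau_y\pi^{-1}=\tau_{\tilde\pi(y)}$ for all $y$. With $\theta'=\tau_{\tilde\pi(x)}|_W$, this gives
\[
\varepsilon\theta_w\varepsilon^{-1}=\theta'_{\tilde\pi(x+w)-\tilde\pi(x)}\qquad(w\in W).
\]
These four maps are distinct, so $\tilde\pi(x)+W$ is $\tau$-singular and $\varepsilon$ normalizes $\{\pm\id\}$ in $\Sym_0(W)\cong\Sym_3$. Hence $\varepsilon=\pm\id$. The left-hand side is then $\theta'_{\varepsilon(w)}$, so $\tilde\pi(x+w)-\tilde\pi(x)=\varepsilon(w)$. Thus neither $W$ nor $-x+W$ is $\pi$-singular. By symmetry, $W$ is not $\tau$-singular.

Let $T$ be the abelian group of all permutations of $A$ that preserve each coset of $W$ and act on it by an element of the normal Klein four-subgroup of $\Sym_4$. It contains
\[
\varphi=\tau^{-1}\gamma_e\tau\gamma_e\qquad\text{and}\qquad\psi=\pi^{-1}\gamma_e\pi\gamma_e.
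\]
On a $\tau$-singular coset, $\varphi$ is one of the two double transpositions different from $\gamma_e$, and on all other cosets it is trivial. These two double transpositions move every point by a generator of $W$, and they are interchanged by conjugation with a generator of $\Gamma_W$. The same holds for $\psi$ and $\pi$.

As $\tau(e)=\pi(e)=e$, every $f\in E$ that commutes with $\gamma_e$ satisfies
\[
k_a^{-1}k_{a+e}[f]=[\varphi\circ(f-f(a))],\qquad l_0^{-1}l_e[f]=[\psi\circ(f-f(0))].
\]
Take $a=-x$ and put $\varphi'=\gamma_a\varphi\gamma_a^{-1}\in T$. Then $\psi(a)=a$, and $w=\varphi'(0)=\varphi(x)-x$ generates $W$. Applying the two operators to $o$ in both orders, we get
\[
[\gamma_w\psi\gamma_w^{-1}\varphi']=[\varphi'\psi]=[\psi\varphi'].
\]
So $\gamma_w\psi\gamma_w^{-1}\psi^{-1}$ is a translation. But it is trivial on $W$ and nontrivial on every $\pi$-singular coset, which is a contradiction.
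\end{proof}

From now on $n\geq5$, and we use the notation $S$, $H=M^W$ and $c$ of Lemma~\ref{lem:numerics}. Identify each coset of $W$ with $W$ by a translation. Then $M$ is a subdirect product of copies of $H$. Let $N$ consist of those elements of $M$ whose components all lie in $S$. It contains the commutator subgroup of $M$, so it is a subdirect product of copies of $S$. By Scott's lemma, $N\cong S^m$ for some $m\geq1$, and $\Gamma_A$ permutes the $m$ simple factors transitively.

As $C_H(S)=1$, an element of $M$ that is trivial on one coset in the support of a simple factor is trivial on the whole support. Hence
\begin{equation}\label{eq:orderM}
|M|\text{ divides }|H|^m.
\end{equation}
If $H/S$ is central in $E^W/S$, every conjugate of $\gamma_w$ is congruent to $\gamma_w$ modulo $N$, so
\begin{equation}\label{eq:central}
M=N\Gamma_W\quad\text{and}\quad|M:N|=c.
\end{equation}
This applies in particular if $c\leq2$. In all cases, $|M:N|$ divides $c^m$. So Lemma~\ref{lem:numerics}(1),(2) provides a prime $r$ with
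\begin{equation}\label{eq:r}
v_r(|M:N|)<v_r(n).
\end{equation}

\begin{lem}\label{lem:small}
If $M_\pi^W\neq H$, then one of the following holds.
\begin{enumerate}
\item $H=\Mat_{11}$ and $M_\pi^W\cong\PSL_2(11)$.
\item $H=\Sym_6$ and $M_\pi^W\cong\PGL_2(5)$.
\item $S=\Alt_n$ with $n\geq7$, and a prime divisor of $|S|$ that depends only on $n$ does not divide $|M_\pi^W|$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $W$ is cyclic, $M_\pi^W$ has at most one block system for each block size. So all its block systems are preserved by $E_\pi^W$, and its minimal blocks containing $0$ are minimal $\pi$-ideals. By Lemma~\ref{lem:noaffine}, $M_\pi^W$ has no blocks of size $2$ or $3$, and it is not solvable if it is primitive. Nor does it have a normal subgroup of prime order: the orbits of such a subgroup would be blocks of prime size on which a solvable group is induced.

Theorem~\ref{thm:kantor} now excludes $H=\PGL_d(q)$, which includes the case $n=5$. If $n$ is $6$, $9$ or a prime, then $M_\pi^W$ is primitive and appears in Theorem~\ref{thm:list}(1)--(3). This excludes $H=\PGaL_2(8)$, $\PSL_2(11)$ and $\Mat_{23}$, and it gives (1) and (2). For $H=\Alt_7$ it gives $M_\pi^W\cong\PGL_3(2)$, so (3) holds with the prime $5$.

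Finally, let $S=\Alt_n$ with $n\geq8$. By Bertrand's postulate, there is a prime $\ell$ with $n/2<\ell\leq n-3$. A transitive group of degree $n$ and of order divisible by $\ell$ is primitive and contains an $\ell$-cycle, so it contains $\Alt_n$ by Jordan's theorem. Thus (3) holds with $\ell$.
\end{proof}

\begin{lem}\label{lem:contains}
One of $M_\tau$ and $M_\pi$ contains $N$.
\end{lem}

\begin{proof}
First, $H$ is not the product of two subgroups that both contain $\Gamma_W$ and both have the property stated for $M_\pi^W$ in Lemma~\ref{lem:small}. In case (1), the two subgroups would be conjugate \cite{Atlas}, and no group is the product of two conjugate proper subgroups. In case (2), the size of their product would not be divisible by $9$. Case (3) is clear.

By Theorem~\ref{thm:factor}, $H=M_\tau^WM_\pi^W$. So we may assume that $M_\tau^W=H$. Suppose that neither $M_\tau$ nor $M_\pi$ contains $N$. By Scott's lemma and $\Gamma_A$-invariance, $M_\tau\cap N\cong S^{m'}$ for a proper divisor $m'$ of $m$. In particular, $m'\leq m/2$.

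If $M_\pi^W=H$, the same is true for $M_\pi\cap N$. As $|M|$ divides $|M_\tau||M_\pi|/n$, inequality \eqref{eq:r} gives the contradiction
\[
v_r(|M|)\leq v_r(|N|)+2v_r(|M:N|)-v_r(n)<v_r(|M|).
\]

So $M_\pi^W\neq H$. Choose two cosets of $W$ that lie in the support of one simple factor of $M_\tau\cap N$, but in the supports of different simple factors of $N$. On their union, $M$ induces a group containing $S\times S$, while $M_\tau$ induces the graph of an automorphism $\theta$ of $H$ that fixes $\Gamma_W$. Since $M=M_\tau M_\pi$, each pair $(1,g)$ with $g\in S$ can be written as $(h,\theta(h))(x,x')$ with $x,x'\in M_\pi^W$. Then $g=\theta(x)^{-1}x'$. It follows that $H=S\Gamma_W=\theta(M_\pi^W)M_\pi^W$, contrary to the first paragraph.
\end{proof}

By symmetry, we assume from now on that $N\leq M_\tau$. Let $B$ and $L$ be as in Proposition~\ref{pro:L}. Note that $|L|$ divides $|M|/n$.

\begin{lem}\label{lem:centralizes}
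If $S=\Alt_n$ with $n\geq9$, then $N$ centralizes $L$. Otherwise $N$ centralizes $L/O_p(L)$, where $p$ is the prime of Lemma~\ref{lem:numerics}(3).
\end{lem}

\begin{proof}
Put $Q=M_\tau\Gamma_A$, and let $X$ be a chief factor of $L\rtimes Q$ inside $L$ that is not centralized by $N$. As $N$ is a minimal normal subgroup of $Q$, it acts faithfully on $X$.

Suppose that $X$ is a product of $k$ nonabelian simple groups. Then $N$ permutes these trivially or faithfully. In the first case, the perfect group $N$ acts by inner automorphisms, so $|N|$ divides $|M|/n$, contrary to \eqref{eq:r}. In the second case, $v_2(|N|)\leq v_2(k!)<k$. By \eqref{eq:orderM}, and since $c$ divides $|S|$, we get the contradiction
\[
2k\leq v_2(|X|)\leq v_2(|M|)\leq2v_2(|N|)<2k.
\]

So $X$ is elementary abelian, say of order $\ell^k$. Each simple factor of $N$ acts nontrivially on some composition factor of the $N$-module $X\otimes\overline{\F}_\ell$. A composition factor on which exactly $j$ of them act nontrivially is a tensor product, of dimension at least $e_\ell(S)^j\geq j\,e_\ell(S)$. Therefore
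\begin{equation}\label{eq:dim}
m\,e_\ell(S)\leq k\leq v_\ell(|M|/n).
\end{equation}

If $S=\Alt_n$ with $n\geq9$, then by \eqref{eq:central} the right-hand side is $m\,v_\ell(|S|)-v_\ell(n/c)$. We have $v_\ell(n!/2)\leq n-2$, with equality only if $\ell=2$ and $n$ is a power of $2$, in which case $v_\ell(n/c)>0$. So \eqref{eq:dim} contradicts \eqref{eq:alt}, and $X$ does not exist. In all other cases, \eqref{eq:dim} and \eqref{eq:orderM} give $e_\ell(S)\leq v_\ell(|H|)$, so $\ell=p$. The claim now follows from Lemma~\ref{lem:stability}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonaffine}]
The group $\Gamma_0=\Gamma_W\cap N$ has index $c<n$ in $\Gamma_W$. Let $R$ be its normal closure in $B$. By Lemma~\ref{lem:centralizes} and Proposition~\ref{pro:L}, the index $|R:R\cap\Gamma_W|$ is a prime power. It is $1$ if $S=\Alt_n$ with $n\geq9$, and it is a power of $2$ if $H=\Sym_8$. So $R$ is the product of a cyclic subgroup and a Sylow subgroup. By the Kegel--Wielandt theorem, $R$ is solvable.

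Suppose that $M_\pi^W=H$. As $B$ contains $M_\pi\cap N$ and $\Gamma_W$, we have $B^W=H$. Then $R^W$ is a nontrivial solvable normal subgroup of $H$, which is impossible.

So we are in one of the cases of Lemma~\ref{lem:small}, and $c\leq2$. By \eqref{eq:central}, we have $M=M_\tau$, and thus $B=M_\pi$. Let $U\leq W$ be a minimal $\pi$-ideal, and let $M_U\leq B$ be as in Lemma~\ref{lem:noaffine}. Since $|U|\geq4$, the group $\Gamma_0\cap\Gamma_U$ is nontrivial. Hence $(R\cap M_U)^U$ is a nontrivial solvable normal subgroup of $M_U^U$. This forces $|U|=4$ and $M_U^U=\Sym_4$. In particular, $4$ divides $n$ and $S=\Alt_n$.

If $n\geq9$, then $R\leq\Gamma_W$, so $\Sym_4$ would have a nontrivial cyclic normal subgroup. If $n=8$, then $\Gamma_0=\Gamma_U$ and $R$ is a $2$-group, so $\Sym_4$ would have a normal $2$-subgroup containing a $4$-cycle. Both are false.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

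\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that a compatible pair on a group $V$ has a socle series if $(V,\ast_\tau)$ is a cycle set. In this case, $\Soc(\tau)$ is a $\tau$-ideal by \cite[Proposition 9]{Rump16}, so it equals the ideal $I_\tau$ of Lemma~\ref{lem:core}. If $V\neq0$, it is nonzero by Theorem~\ref{thm:dietzel}. The quotient is again a cycle set, and the claim follows by induction.

Now suppose that $A/C$ has a socle series. We show by induction on $|C|$ that $A$ has one. For $C=0$ there is nothing to prove. Otherwise, let $W\leq C$ be a minimal ideal of $A$. It is cyclic, and $A/W$ has a socle series by induction. By Corollary~\ref{cor:affine} and Theorem~\ref{thm:nonaffine}, $W$ lies in $\Soc(\tau)$ or in $\Soc(\pi)$. Taking preimages, we obtain a socle series $(A_i)$ of $A$.

Finally, let $W$ be any minimal ideal, and choose $i$ maximal with $W\cap A_i=0$. Then $W\leq A_{i+1}$. Say that $A_{i+1}/A_i$ lies in the socle of the permutation induced by $\tau$. For $a\in A$ and $w\in W$, we get
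\[
\tau(a+w)-\tau(a)-\tau(w)\in W\cap A_i=0,
\]
so $W\subseteq\Soc(\tau)$.
\end{proof}

Corollary~\ref{cor:cyclic} is the case $C=A$. We also obtain the following description of automorphism groups, which for prime $n$ is the one predicted in \cite[Section 2]{BJ}.

\begin{cor}
Let $\tau\in\Sym_0(\Z_n)$ be non-additive, and suppose that $0$ and $\Z_n$ are the only $\tau$-ideals, as is always the case for prime $n$. Then the automorphisms of $(\Z_n,\ast_\tau)$ that fix $0$ are exactly the maps $x\mapsto ux$, with $u\in\Z_n^\times$, that commute with $\tau$.
\end{cor}

\begin{proof}
These maps clearly satisfy \eqref{eq:comp}. Conversely, let $\pi$ be compatible with $\tau$. Then $\Z_n$ is a minimal ideal that is not contained in $\Soc(\tau)$, so $\pi$ is additive by Theorem~\ref{thm:main}. Putting $a=0$ in \eqref{eq:comp} shows that $\pi$ commutes with $\tau$.
\end{proof}

Repeated application of Theorem~\ref{thm:main} proves Conjecture~\ref{conj:BJ} for every compatible pair, on any abelian group, that has a chain of ideals from $0$ to $A$ with cyclic factors. It also shows that a smallest pair without a socle series, if one exists, has no cyclic minimal ideal. We have not been able to treat noncyclic minimal ideals. Section~\ref{sec:operators} applies to them unchanged. However, further primitive groups occur, and the functions $\alpha,\beta$ of Section~\ref{sec:affine} take matrix values, so that their nonzero differences can no longer be cancelled.

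\end{document}
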